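\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title[Optimal integrability for the Boltzmann equation]
{Well-posedness and scattering for the cut-off Boltzmann equation:
Optimal integrability of the initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integrability that the small data theory of the cut-off
Boltzmann equation requires when $\gamma=2-N$, in every dimension $N\geq2$.
A non-negative datum that is small in $L^{N,\infty}_{x,v}$ and belongs to the
Lorentz space $L^{(N+1)/2,1}_{x,v}$ has a unique global mild solution, and this
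solution scatters. The second space cannot be enlarged: under any weaker bound on
the distribution function there are small data with no solution on any time
interval, and small data with two solutions. In particular, smallness in
$L^N_{x,v}$ alone gives neither existence nor uniqueness, and an additional
$L^p_{x,v}$ bound restores them exactly when $p<(N+1)/2$. For $-N<\gamma<2-N$ we
obtain the corresponding local theory for large data, with the optimal exponent
$(N+1)/(N+\gamma)$.
\end{abstract}

\maketitle

\section{Introduction and Results}

The kinetic Strichartz estimates~\cite{CP96,KT98,Ovc11} were first applied to the
Boltzmann equation by Ars\'enio~\cite{Ars11}. He and Jiang~\cite{HJ17} identified
$\gamma=2-N$ as the exponent for which $L^N_{x,v}$ is critical, and stated global
well-posedness and scattering for all small data in that space when $N=2,3$.
They later pointed out~\cite{HJ23} that their argument covers only the equation
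without the loss term. For the full equation, existence and uniqueness have since been
proved under extra hypotheses. Chen, Denlinger and Pavlovi\'c~\cite{CDP21} assume
$\langle v\rangle^{\frac12+}\langle\nabla_x\rangle^{\frac12+}f_0\in L^2_{x,v}$
for $N=2$, and He and Jiang~\cite{HJ23} assume $f_0\in L^{15/8}_{x,v}$ for $N=3$.
Existence without uniqueness, for $N=2$ and data with finite mass and second
moments, is proved in~\cite{CDP22}. The extensions to other values of $\gamma$
in~\cite{HJ23,HJKL24,CHJS26} also carry an auxiliary integrability condition; see
\cite{CSZ23} for a theory in Sobolev spaces. These works do not decide whether
such a condition is necessary.

In this paper we show that it is necessary and find the weakest one. We also relax
the smallness from $L^N$ to weak $L^N$ and treat all dimensions. The positive result
rests on an endpoint Lorentz estimate for the collision frequency integrated along
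characteristics. The negative results use beams of fast particles that saturate
this estimate.

We first fix the notation. Let $N\geq2$ and consider
\begin{equation}\label{E:Cauchy}
\partial_tf+v\cdot\nabla_xf=Q^+(f,f)-f\,Lf,\qquad f(0,x,v)=f_0(x,v)\geq0,
\end{equation}
for $(x,v)\in\R^N\times\R^N$, where
\[
\begin{split}
Q^+(f,g)(v)&=\int_{\R^N}\int_{S^{N-1}}f(v')g(v_*')\,|v-v_*|^\gamma b(\cos\theta)\,d\omega\,dv_*,\\
Lf(v)&=\int_{\R^N}f(v_*)|v-v_*|^\gamma\,dv_* .
\end{split}
\]
Here $v'=v-[\omega\cdot(v-v_*)]\omega$, $v_*'=v+v_*-v'$, and
$\cos\theta=|\omega\cdot(v-v_*)|/|v-v_*|$ with $0\le\theta\le\pi/2$. We assume
throughout that
\begin{equation}\label{D:cutoff}
0\leq b\in L^\infty,\qquad\int_{S^{N-1}}b(\cos\theta)\,d\omega=1 .
\end{equation}
The second condition is only a normalization.

Let $h^*$ be the decreasing rearrangement of a function $h$ on $\R^{2N}$. For
$1<p<\infty$, the Lorentz space $L^{p,s}$ consists of those $h$ with
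$\tau^{1/p}h^*(\tau)\in L^s(d\tau/\tau)$. We give it one of the usual equivalent
norms $\|\cdot\|_{p,s}$ for which the triangle inequality and Fatou's property
hold~\cite{BS88}, and write $\|\cdot\|_p$ for the norm of $L^p=L^{p,p}$.

Put $U(t)h(x,v)=h(x-tv,v)$ and $f^\#(t)=U(-t)f(t)$. A global solution
\emph{scatters} in a space if $f^\#(t)$ converges in that space as $t\to\infty$.
We shall refer to the spaces $L^q_tL^r_xL^p_v$ of~\cite{HJ17}, in which
\begin{equation}\label{D:triples}
\frac1q=\frac Np-1,\qquad\frac1r=\frac2N-\frac1p,\qquad\frac1N<\frac1p<\frac{N+1}{N^2}.
\end{equation}

\begin{defn}\label{D:tame}
A \emph{mild solution} on $[0,T]$ or $[0,\infty)$ is a measurable $f\geq0$ such that,
for almost every $(x,v)$, the functions $Q^+(f,f)^\#$ and $(fLf)^\#$ are integrable
on compact time intervals and
\[
f^\#(t)=f_0+\int_0^t\big(Q^+(f,f)-fLf\big)^\#(s)\,ds\quad\text{for all }t .
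\]
Its \emph{envelope} is $\bar f=\sup_tf^\#(t)$. When $\gamma=2-N$, the solution is
\emph{tame} if $\bar f\in L^N$ or $\|\bar f\|_{N,\infty}\leq2\eta$, where $\eta$ is
the constant of Theorem~\ref{T:1}. When $-N<\gamma<2-N$, it is tame if
$\bar f\in L^{2N/(N+\gamma),\infty}$.
\end{defn}

The next two theorems are our main results.

\begin{thm}\label{T:1}
Let $N\geq2$, $\gamma=2-N$ and $a=(N+1)/2$. There is $\eta=\eta(N,b)>0$ such that
for every $f_0\geq0$ with
\begin{equation}\label{H:data}
\|f_0\|_{N,\infty}\leq\eta,\qquad f_0\in L^{a,1},
\end{equation}
the problem~\eqref{E:Cauchy} has a unique tame global mild solution $f$. It belongs to
$C([0,\infty),L^{a,1})$ and scatters in $L^{a,1}$. If also $f_0\in L^N$, then
\begin{equation}\label{E:class}
f\in C([0,\infty),L^N)\cap L^q_tL^r_xL^p_v\quad\text{for all triples~\eqref{D:triples}},
\end{equation}
and $f$ scatters in $L^N$. On the set~\eqref{H:data}, the solution map is continuous from
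$L^{a,1}$ to $L^\infty_tL^{a,1}$, and from $L^{a,1}\cap L^N$ to
$L^\infty_tL^N\cap L^q_tL^r_xL^p_v$.
\end{thm}

\begin{thm}\label{T:2}
Let $N,\gamma,a$ be as above. Let $\varphi:(0,\infty)\to(0,\infty)$ be any
non-increasing function with
\begin{equation}\label{H:phi}
\int_1^\infty\varphi(\tau)\,\tau^{1/a}\,\frac{d\tau}\tau=\infty .
\end{equation}
Among the bounded $f_0\geq0$ with $f_0^*\leq\varphi$ and arbitrarily small $L^N$ norm,
there are
\begin{itemize}
\item[(i)] data for which~\eqref{E:Cauchy} has no tame mild solution on any interval $[0,T]$;
\item[(ii)] data for which~\eqref{E:Cauchy} has two tame global mild solutions that differ at
every time $t\in(0,1]$. Both satisfy~\eqref{E:class} and scatter in $L^N$.
\end{itemize}
\end{thm}

We add four comments.

1. If $g\in L^{N,\infty}\setminus L^{a,1}$, then $\varphi=g^*$
satisfies~\eqref{H:phi}. So $L^{a,1}$ is the optimal auxiliary condition among all
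bounds on the distribution function. For $N=3$, Theorem~\ref{T:1} replaces the pair
$(L^3,L^{15/8})$ of~\cite{HJ23} by $(L^{3,\infty},L^{2,1})$. For $N=2$ it gives
uniqueness with no regularity and no moment. In every dimension it applies to all
data of finite mass that are small in $L^{N,\infty}$.

2. Tameness is the counterpart of the Strichartz bound in~\cite{HJ17}. Indeed, let
$N=2,3$ and $f_0\in L^N$, and let a mild solution lie in one of the
spaces~\eqref{D:triples} with $q<2N$. The convolution inequality for $Q^+$
\cite{ACG10,CHJS26} and the dual Strichartz estimate give
$\int Q^+(f,f)^\#dt\in L^N$, as in the scattering argument of~\cite{HJ17}. Hence
$\bar f\in L^N$. Theorem~\ref{T:2} shows that the main theorem of~\cite{HJ17}, as
stated for the full equation, is false.

3. The exponent $a$ has a simple origin. The particles of speed about $V$ that cross the
unit ball during $0\le t\le1$ fill a set of measure about $V^{N+1}$. If their density is
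$\lambda$, they damp the slow particles in the ball at a rate comparable to $\lambda V^2$,
and this is comparable to their $L^{a,1}$ norm. The depletion of slow particles by fast
beams was used by Chen and Holmer~\cite{CH22} to prove ill-posedness in Sobolev spaces.
For (ii) we build an infinite chain of beams, each of which destroys the preceding one unless it has
itself been destroyed. Either the even beams or the odd beams then survive.
Non-uniqueness in a different regime, for renormalized hard sphere solutions on the
torus, is obtained in~\cite{OAI26}.

4. Our optimality statement does not exclude sufficient conditions of another kind,
such as the weighted regularity in~\cite{CDP21}. We do not treat data of variable sign,
wave operators, or the global problem for $\gamma\neq2-N$. We assume that $b$ is
bounded, as in~\cite{CHJS26}, where it is observed that mere integrability
of $b$ does not suffice for the estimates of the gain term.

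In the Lebesgue scale the two theorems read as follows.

\begin{cor}\label{Cor1}
Let $N\geq2$, $\gamma=2-N$ and $1\leq p_0\leq\infty$. If $p_0<(N+1)/2$, every
non-negative $f_0\in L^{p_0}$ that is small in $L^N$ has a unique tame global mild
solution, which scatters in $L^N$. If $p_0\geq(N+1)/2$, both existence and uniqueness
fail for data that are arbitrarily small in $L^N\cap L^{p_0}$. Moreover, the map
$f_0\mapsto f(1)$ is not uniformly continuous in the $L^N$ norm, even on small bounded
data with compact support.
\end{cor}

Our last result concerns softer potentials and large data.

\begin{thm}\label{T:3}
Let $N\geq2$, $-N<\gamma<2-N$, $P=2N/(N+\gamma)$ and $a=(N+1)/(N+\gamma)$. There is
$\eta>0$ such that every non-negative $f_0\in L^{P,\infty}\cap L^{a,1}$ has a unique tame
mild solution $f\in C([0,T],L^{a,1})$ whenever
\[
T^{(2-N-\gamma)/2}\|f_0\|_{P,\infty}\leq\eta .
\]
The solution map is continuous from $L^{a,1}$ to $C([0,T],L^{a,1})$, and
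$f\in C([0,T],L^P)$ if $f_0\in L^P$. If $\varphi$ is as in Theorem~\ref{T:2}, with this
value of $a$, then among the bounded non-negative $f_0\in L^P$ with $f_0^*\le\varphi$ there are
data with no tame mild solution on any interval $[0,T]$, and data with two on $[0,1]$.
\end{thm}

For $N=3$, Chou, He, Jiang and Spector~\cite[Theorem 1.4]{CHJS26}, correcting the local
theory of~\cite{HJ17,HJ23}, obtain the same lifespan in terms of $\|f_0\|_P$ for data in
$L^P\cap L^{p_0}$ with $p_0$ in a range below $4/(3+\gamma)$. Theorem~\ref{T:3} contains
these data, reaches the endpoint in the Lorentz scale, and shows that
$p_0=4/(3+\gamma)$ cannot be allowed.

\section{Proof of the Theorems}

We treat all values of $\kappa=N+\gamma\in(0,2]$ together. Let $\I=[0,\infty)$ if
$\kappa=2$, and $\I=[0,1]$ if $\kappa<2$. Define
\[
P=\frac{2N}\kappa,\quad a=\frac{N+1}\kappa,\quad\frac1c=\frac1a-\frac1P,\quad
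\frac1m=\frac1P+\frac1{2c},\quad\frac1\ell=\frac1a+\frac1{2c},
\]
and put $\alpha=1/a$, $\beta=1-1/c$. Thus $P=N$ when $\gamma=2-N$. Since
$\alpha+2/c=\kappa(2N-1)/(N^2+N)\leq1$, we have
\begin{equation}\label{E:order}
\alpha+\beta=1+\frac1P,\qquad\frac\alpha2<\frac1P<\frac1m<\alpha<\frac1\ell<\beta<1 .
\end{equation}

For non-negative functions $g,h$ on $\R^{2N}$ let
\[
G_t(g,h)=U(-t)Q^+(U(t)g,U(t)h),\qquad L_th=U(-t)LU(t)h .
\]
Explicitly, $L_th(x,v)=\int h(x+tv-tv_*,v_*)|v-v_*|^\gamma dv_*$. For an interval
$J\subset\I$ put
\[
\G_J(g,h)=\int_JG_t(g,h)\,dt,\qquad\Lambda_Jh=\int_JL_th\,dt,
\]
and omit the subscript when $J=\I$. The function $u=f^\#$ solves
$\partial_tu=G_t(u,u)-uL_tu$, where $u$ is evaluated at time $t$.

We use two known results on the transport equation.

\begin{prop}[\cite{KT98,Ovc11}]\label{P:Str}
For the triples~\eqref{D:triples}, $\|U(t)h\|_{L^q_tL^r_xL^p_v}\leq C\|h\|_N$.
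\end{prop}

\begin{prop}[\cite{GLPS88,DL89}]\label{P:average}
Suppose that $|f^n|$ and $|(\partial_t+v\cdot\nabla_x)f^n|$ are bounded by one locally
integrable function of $(t,x,v)$. Then, for each $\psi\in C_c^\infty(\R^N)$, the sequence
$\int f^n\psi(v)\,dv$ is relatively compact in $L^1_{loc}(dt\,dx)$.
\end{prop}

All our estimates for the collision operator come from the next lemma. For a set
$E\subset\R^{2N}$ of finite measure let
\[
\rho_E(t,y)=|\{v:(y-tv,v)\in E\}|,\qquad\text{so that}\quad\int\rho_E(t,y)\,dy=|E| .
\]
The lemma lies at the endpoint where the strong Strichartz estimate
fails~\cite{BBGL14}. Restricted-type substitutes at that endpoint are studied
in~\cite{HT26}. We give a direct proof of what we need, using the classical device of
parametrizing a line by two of its points, as in~\cite{Dru83}.

\begin{lem}\label{L:rho}
For all sets $E,F\subset\R^{2N}$ of finite measure,
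\[
\iint_{\R\times\R^N}\rho_E^{2/N}\rho_F\,dy\,dt\leq C|E|^{\frac2{N+1}}|F|^{\frac{N^2+1}{N(N+1)}} .
\]
\end{lem}

\begin{proof}
Let $g(t,y)\geq0$ be bounded with compact support, and put
\[
Xg(x,v)=\int_\R g(t,x+tv)\,dt,\quad\mathsf m=\sup_t\int g^{N/2}dy,\quad
\mathsf e=\iint g^{1+N/2}dy\,dt .
\]
We first prove that
\begin{equation}\label{E:weak}
\lambda^{N+1}|\{Xg>\lambda\}|\leq C\,\mathsf m\,\mathsf e\qquad(\lambda>0).
\end{equation}
Fix $(x,v)$ with $S=Xg(x,v)>\lambda$. Let $\phi(t)=g(t,x+tv)$ and $\mu=\lambda/16$.
For the measure $\phi(t)\phi(s)\,ds\,dt$, the set $\{\phi(s)\leq\phi(t)\}$ has mass at
least $S^2/2$. The part of it where $(t-s)^2\phi(t)\phi(s)\leq\mu^2$ has mass at most
\[
\int\phi(t)\int\min\Big\{\phi(t),\frac{\mu^2}{(t-s)^2\phi(t)}\Big\}\,ds\,dt=4\mu S\leq\frac{S^2}4 .
\]
On the remaining part we have $|t-s|\phi(t)>\mu$ and $|t-s|\sqrt{\phi(t)\phi(s)}>\mu$.
Since $N\geq2$, it follows that
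\[
\frac{\lambda^2}4\leq\mu^{2-N}\iint_{|t-s|\phi(t)>\mu}|t-s|^{N-2}\phi(t)^{N/2}\phi(s)^{N/2}\,ds\,dt .
\]
Integrate in $(x,v)$ and change variables to $y=x+tv$, $y'=x+sv$, for which
$dx\,dv=|t-s|^{-N}dy\,dy'$. We obtain
\[
\frac{\lambda^2}4|\{Xg>\lambda\}|\leq\mu^{2-N}\mathsf m\iint g(t,y)^{N/2}
\int_{|t-s|>\mu/g(t,y)}\frac{ds}{(t-s)^2}\,dy\,dt=2\mu^{1-N}\mathsf m\,\mathsf e .
\]
This proves~\eqref{E:weak}, and therefore
\begin{equation}\label{E:weak2}
\iint g\rho_E\,dy\,dt=\int_EXg\leq C|E|^{\frac N{N+1}}(\mathsf m\,\mathsf e)^{\frac1{N+1}} .
\end{equation}

Now take $g\leq\rho_F^{2/N}$. Then $\mathsf m\leq|F|$, and~\eqref{E:weak2} with $E=F$ gives
$\mathsf e\leq\iint g\rho_F\leq C|F|\mathsf e^{1/(N+1)}$. Hence
$\mathsf e\leq C|F|^{(N+1)/N}$. Letting $g$ increase to $\rho_F^{2/N}$, we find
\[
\iint\rho_F^{\frac{N+2}N}\leq C|F|^{\frac{N+1}N},\qquad
\iint\rho_E\rho_F^{2/N}\leq C|E|^{\frac N{N+1}}|F|^{\frac{2N+1}{N(N+1)}} .
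\]
The lemma follows from H\"older's inequality, because
$\rho_E^{2/N}\rho_F=(\rho_E\rho_F^{2/N})^{2/N}(\rho_F^{(N+2)/N})^{(N-2)/N}$.
\end{proof}

Write $C_J=C|J|^{1-\kappa/2}$, with $C_J=C$ when $\kappa=2$. We have
$L\one_S\leq C|S|^{\kappa/N}$ for every $S\subset\R^N$. Hence, by H\"older's inequality
and Lemma~\ref{L:rho},
\begin{equation}\label{E:sets}
\begin{split}
\int_F\Lambda_J\one_E&\leq C\int_J\int\rho_E^{\kappa/N}\rho_F\,dy\,dt\\
&\leq C\Big(\iint\rho_E^{2/N}\rho_F\Big)^{\kappa/2}(|J||F|)^{1-\kappa/2}
\leq C_J|E|^\alpha|F|^\beta .
\end{split}
\end{equation}
The left side is symmetric in $E$ and $F$, so the exponents may be exchanged.

\begin{prop}[Loss term]\label{P:loss}
We have
\begin{gather}
\|\Lambda h\|_{c,\infty}\leq C\|h\|_{a,1},\label{E:loss1}\\
\|g\Lambda h\|_\ell\leq C\|g\|_{P,\infty}\|h\|_\ell,\qquad
\|g\Lambda h\|_\ell\leq C\|g\|_{m,1}\|h\|_{a,1}.\label{E:loss2}
\end{gather}
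\end{prop}

\begin{proof}
By~\eqref{E:sets}, $\|\Lambda\one_E\|_{c,\infty}\leq C|E|^{1/a}$, and the layer cake formula
gives~\eqref{E:loss1}. By symmetry, $\Lambda$ is also of restricted weak type
$(1/\beta,1/(1-\alpha))$. Since $\alpha<1/\ell<\beta$, the Marcinkiewicz theorem~\cite{BS88}
shows that $\Lambda$ maps $L^\ell$ to $L^{\tilde\ell,\ell}$, where
$1/\tilde\ell=1/\ell-1/P$. Both bounds in~\eqref{E:loss2} now follow from H\"older's
inequality in Lorentz spaces; for the second one we use $1/\ell=1/m+1/c$.
\end{proof}

The gain term reduces to~\eqref{E:sets} at each fixed collision angle. The marginal
computation below is the one behind the convolution inequalities
of~\cite{ACG10}; see also~\cite[Proposition 2.5]{CHJS26}.

\begin{prop}[Gain term]\label{P:gain}
Let $1/p_1,1/p_2\in(\alpha/2,\beta)$ and $1/p=1/p_1+1/p_2-1/P<1$. Let
$1\le s,s_1,s_2\le\infty$ satisfy $1/s\leq1/s_1+1/s_2$. Then
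\[
\|\G_J(h_1,h_2)\|_{p,s}\leq C_J\|h_1\|_{p_1,s_1}\|h_2\|_{p_2,s_2}.
\]
\end{prop}

\begin{proof}
The pre-post collisional change of variables gives
\[
\mathcal T(h_1,h_2,h_3):=\int\G_J(h_1,h_2)h_3
=C_N\int_0^{\pi/2}\mathcal T_\theta\,b(\cos\theta)\sin^{N-2}\theta\,d\theta .
\]
Here $\mathcal T_\theta$ is the integral of
\[
h_1(y-tv,v)\,h_2(y-tv_*,v_*)\,h_3(y-tv',v')\,|v-v_*|^\gamma
\]
over $t\in J$ and $y,v,v_*\in\R^N$, averaged over the $\omega$ with the given angle $\theta$.
Take $h_i=\one_{E_i}$ and put $\sigma_{ij}=\int_{E_i}\Lambda_J\one_{E_j}$.

We have $|v-v'|=|v-v_*|\cos\theta$ and $|v'-v_*|=|v-v_*|\sin\theta$. By rotation
invariance, the measure $|w|^\gamma dw$ for $w=v-v_*$, with $\omega$ averaged, is carried by
$w\mapsto v-v'$ to $(\cos\theta)^{-\kappa}|w|^\gamma dw$. Likewise it is carried by
$w\mapsto v'-v_*$ to $(\sin\theta)^{-\kappa}|w|^\gamma dw$. Discarding one factor $h_i$ at a
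time, and using $\kappa\le2$, we get
\[
\mathcal T_\theta\leq\min\big\{\sigma_{12},\ (\cos\theta)^{-2}\sigma_{13},\ (\sin\theta)^{-2}\sigma_{23}\big\}.
\]
By~\eqref{E:sets}, $\mathcal T_\theta\leq C_J\prod|E_i|^{\xi_i}$ for $\xi=(\alpha,\beta,0)$
and $\xi=(\beta,\alpha,0)$. Taking geometric means of two entries of the minimum, we get the
same bound with an extra factor $(\sin\theta\cos\theta)^{-1}$ for
\[
\xi=(\beta,\tfrac\alpha2,\tfrac\alpha2),\quad(\tfrac\alpha2,\beta,\tfrac\alpha2),\quad
(\tfrac\alpha2,\tfrac\alpha2,\beta).
\]
These five points are the vertices of the open pentagon
\[
\Pi=\{\xi:\ \xi_1+\xi_2+\xi_3=\alpha+\beta,\ \ \alpha/2<\xi_1,\xi_2<\beta,\ \ \xi_3>0\}.
\]
Each $\xi\in\Pi$ is a convex combination of the vertices with all weights positive. Its angular
factor is therefore $(\sin\theta\cos\theta)^{-\nu}$ with $\nu<1$, which is integrable. As $b$
is bounded,
\begin{equation}\label{E:pentagon}
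\mathcal T(\one_{E_1},\one_{E_2},\one_{E_3})\leq C_J|E_1|^{\xi_1}|E_2|^{\xi_2}|E_3|^{\xi_3}
\qquad(\xi\in\Pi).
\end{equation}

The point $\xi=(1/p_1,1/p_2,1/p')$ lies in $\Pi$. Write
$h_i\leq\sum_{k\in\mathbb Z}h_i^*(2^k)\one_{E_{i,k}}$ with $|E_{i,k}|\leq2^{k+1}$, and put
$A_i(k)=2^{k\xi_i}h_i^*(2^k)$. Applying~\eqref{E:pentagon} at the four points of $\Pi$ with
first coordinates $(\xi_1\pm\delta,\xi_2\pm\delta)$, for a small $\delta>0$, we obtain
\[
\mathcal T(h_1,h_2,h_3)\leq C_J\sum_{k_1,k_2,k_3}2^{-\delta|k_1-k_3|-\delta|k_2-k_3|}
A_1(k_1)A_2(k_2)A_3(k_3).
\]
By the inequalities of Young and H\"older, this is at most
$C_J\|h_1\|_{p_1,s_1}\|h_2\|_{p_2,s_2}\|h_3\|_{p',s'}$. Duality finishes the proof.
\end{proof}

Following~\cite{KS78,IS84,CDP21}, we dominate the solution by a solution of a gain-only
problem. Our majorant does not depend on time. From now on $\eta$ is a small constant
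depending only on $N,\gamma,b$.

\begin{lem}\label{L:majorant}
Let $g\geq0$ and $\|g\|_{P,\infty}\leq2\eta$. There is a function $\Phi=\Phi[g]\geq0$,
increasing in $g$, such that $\Phi=g+\G(\Phi,\Phi)$ and
\begin{equation}\label{E:Phi}
\|\Phi\|_{p,s}\leq2\|g\|_{p,s}\quad\text{for }(p,s)=(P,\infty),\ (P,P),\ (a,1),\ (a,\infty).
\end{equation}
If $\|f_0\|_{P,\infty}\leq\eta$, every tame mild solution on a subinterval $[0,T]$ of $\I$,
or on $\I$, satisfies $\bar f\leq\Phi[f_0]$.
\end{lem}

\begin{proof}
Let $\Phi_0=0$ and $\Phi_{n+1}=g+\G(\Phi_n,\Phi_n)$. This sequence is increasing, and
Proposition~\ref{P:gain} gives
$\|\Phi_{n+1}\|_{p,s}\leq\|g\|_{p,s}+C\|\Phi_n\|_{P,\infty}\|\Phi_n\|_{p,s}$. Induction, first
for $(p,s)=(P,\infty)$, and monotone convergence yield $\Phi$ and~\eqref{E:Phi}.

Let $f$ be tame. We claim that $\|\bar f\|_{P,\infty}\leq2\eta$. By Definition~\ref{D:tame}
we may assume that $\kappa<2$ or $\bar f\in L^P$. The non-decreasing function
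$Y(t)=\|\sup_{s\leq t}f^\#(s)\|_{P,\infty}$ satisfies $Y(0)\le\eta$ and $Y\leq\eta+CY^2$.
Its increment over an interval $J$ is at most $\|\G_J(\bar f,\bar f)\|_{P,\infty}$. This tends to
zero with $|J|$: for $\kappa<2$ because $C_J\to0$, and for $\bar f\in L^P$ by dominated
convergence, since $\G(\bar f,\bar f)\in L^P$. So $Y$ is continuous, and the claim follows
if $4C\eta<1$.

Finally, $\bar f\leq f_0+\G(\bar f,\bar f)$. Hence $w=(\bar f-\Phi[f_0])_+$ satisfies
$w\leq\G(w,\bar f)+\G(\Phi[f_0],w)$. Thus $\|w\|_{P,\infty}\leq4C\eta\|w\|_{P,\infty}$, and $w=0$.
\end{proof}

We can now prove the results of Section 1. The proofs of Theorems~\ref{T:1}
and~\ref{T:2} are written for every $\kappa$, on the interval $\I$ and with $P$ in place of
$N$ as the critical exponent. The assertions on scattering and on Strichartz norms concern
$\kappa=2$ only.

\begin{proof}[Proof of Theorem~\ref{T:1}]
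Let $f_0,\tilde f_0\geq0$ lie in $L^{a,1}$ and have $L^{P,\infty}$ norm at most $\eta$. They may
coincide. Put $\Phi=\Phi[\max(f_0,\tilde f_0)]$. Then
$\Phi\in L^{P,\infty}\cap L^{a,1}\subset L^{m,1}$, and $\Lambda\Phi<\infty$ almost everywhere
by~\eqref{E:loss1}.

Let $\mathcal K$ be the set of measurable $u(t,x,v)$, continuous in $t$ for almost every $(x,v)$,
with $0\leq u\leq\Phi$. An element of $\mathcal K$ is the function $f^\#$ of a mild solution
with datum $f_0$ if and only if $u=\Gamma u$, where
\begin{equation}\label{E:Gamma}
\Gamma u(t)=f_0\,e^{-\int_0^tL_\tau u\,d\tau}+\int_0^te^{-\int_s^tL_\tau u\,d\tau}\,G_s(u,u)\,ds .
\end{equation}
Since $f_0+\G(\Phi,\Phi)\leq\Phi$, the map $\Gamma$ preserves $\mathcal K$. Let $\tilde\Gamma$
be the map with datum $\tilde f_0$. For $u,\tilde u\in\mathcal K$ and
$h=\sup_t|u-\tilde u|$, the inequality $|e^{-A}-e^{-B}|\leq|A-B|$ for $A,B\geq0$ gives
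\begin{equation}\label{E:diff}
\sup_t|\Gamma u-\tilde\Gamma\tilde u|\leq|f_0-\tilde f_0|+\mathcal Lh,\qquad
\mathcal Lh:=\Phi\Lambda h+\G(\Phi,h)+\G(h,\Phi).
\end{equation}
The operator $\mathcal L$ is linear and positive. By Propositions~\ref{P:loss}
and~\ref{P:gain}, and because $1/\ell=1/m+1/a-1/P$,
\begin{equation}\label{E:calL}
\|\mathcal Lh\|_\ell\leq C\eta\|h\|_\ell\leq\tfrac12\|h\|_\ell,\qquad
\|\mathcal Lh\|_\ell\leq C\|\Phi\|_{m,1}\|h\|_{a,1}.
\end{equation}
Thus one application of $\mathcal L$ moves the endpoint space $L^{a,1}$ into a space on which
$\mathcal L$ contracts. In particular $\|\mathcal L^n\Phi\|_\ell=O(2^{-n})$ for $n\geq1$.

Take $\tilde f_0=f_0$, and define $u_0=0$ and $u_{n+1}=\Gamma u_n$. By~\eqref{E:diff},
$\sup_t|u_{n+1}-u_n|\leq\mathcal L^n\Phi$. So $u_n$ converges uniformly in $t$, for almost every
$(x,v)$, to some $u\in\mathcal K$, and~\eqref{E:diff} shows that $u=\Gamma u$. The
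corresponding solution has $\bar f\leq\Phi[f_0]$, so it is tame. Any other tame solution belongs to
$\mathcal K$ by Lemma~\ref{L:majorant}. The difference then satisfies $h\leq\Phi$ and
$h\leq\mathcal Lh$. Hence $h\leq\mathcal L^n\Phi$ for all $n$, and $h=0$.

For almost every $(x,v)$ we have
$\int_\I|\partial_tu|\,dt\leq\G(\Phi,\Phi)+\Phi\Lambda\Phi<\infty$. So $u$ is continuous in $t$
and, when $\kappa=2$, has a limit as $t\to\infty$. Since $u\leq\Phi$, dominated convergence
gives continuity and scattering in $L^{a,1}$, and also in $L^P$ if $f_0\in L^P$. Here we
use that $U(t)$ is a strongly continuous group of isometries of both spaces. The Strichartz
bounds follow from $f(t)\leq U(t)\Phi$ and Proposition~\ref{P:Str}.

It remains to compare the solutions with data $f_0$ and $\tilde f_0$.
Iterating~\eqref{E:diff} gives $h\leq\sum_{n\geq0}\mathcal L^n|f_0-\tilde f_0|$. Therefore
$w=(h-|f_0-\tilde f_0|)_+$ satisfies
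\[
\|w\|_\ell\leq C\|\Phi\|_{m,1}\|f_0-\tilde f_0\|_{a,1},\qquad
\|w\|_{P,\infty}\leq\|\Phi\|_{P,\infty}\leq4\eta .
\]
As $\|w\|_{a,1}\leq C\|w\|_\ell^{2/3}\|w\|_{P,\infty}^{1/3}$, the solution map is continuous in
$L^{a,1}$. Suppose that data $f_0^n$ converge to $f_0$ in $L^{a,1}\cap L^P$. Every
subsequence has a further subsequence dominated by some $g\in L^P$ with
$\|g\|_{P,\infty}\leq2\eta$. The corresponding differences $h_n$ are at most
$\Phi[g]\in L^P$ and tend to zero in measure. So $h_n\to0$ in $L^P$, and
Proposition~\ref{P:Str} gives convergence in the Strichartz norms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
\emph{Step 1: the size of the data.} For a small $\varepsilon_0\in(0,1)$ and $j\geq0$ let
\[
\lambda_j=\min\{\varphi(2^{j+1}),\ \varepsilon_02^{-j\alpha}\}.
\]
Then $2^{j\alpha}\lambda_j\leq1$, and $\sum_j2^{j\alpha}\lambda_j=\infty$ by~\eqref{H:phi}.
Our data will have the form $f_0=\sum_j\lambda_j\one_{E_j}$, where the sets $E_j$ are
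disjoint, possibly empty, and $|E_j|\leq2^j$. Every such function satisfies
\[
0\le f_0\leq1,\qquad f_0^*\leq\varphi,\qquad\|f_0\|_P+\|f_0\|_{a,\infty}\leq C\varepsilon_0 .
\]
Put $\Phi=\Phi[f_0]=f_0+\Psi$, where $\Psi=\G(\Phi,\Phi)$. Since $1/a=2/m-1/P$,
Proposition~\ref{P:gain} and~\eqref{E:Phi} give
$\|\Psi\|_{a,1}\leq C\|\Phi\|_{m,1}^2\leq C\varepsilon_0^2$. We take $\varepsilon_0$ so small
that, for any choice of the $E_j$,
\begin{equation}\label{E:Psi}
\|f_0\|_{P,\infty}\leq\eta,\qquad\Phi\in L^P,\qquad\|\Psi\|_{a,1}\leq1 .
\end{equation}

\emph{Step 2: one beam.} For $F\subset\R^{2N}$ write $F(t)=\{x+tv:(x,v)\in F\}$. Note that
$L_t\one_E=0$ on $F$ when $E(t)\cap F(t)=\emptyset$. Let $B_R$ be the closed ball of radius $R$
about $0$ in $\R^N$. For $k\geq1$ put
\[
I_k=[8^{-k},2\cdot8^{-k}],\qquad t_k=4\cdot8^{-k},\qquad\text{so that}\quad I_k\subset(t_{k+1},t_k).
\]
Fix $k\geq1$, numbers $M,R\geq1$ and a non-empty bounded \emph{target} $F\subset\R^{2N}$. Let
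$D$ be the closure of $\bigcup_{t\in I_k}F(t)$. We claim that there is $M'$ such that, for
every large $j_0$, some \emph{beam} $g=\sum_{j=j_0}^{j_1}\lambda_j\one_{E_j}$ has the
following properties, where $E=\{g>0\}$.
\begin{itemize}
\item[(a)] $\|g\|_{a,1}\leq M'$, and $\Lambda_{I_k}g\geq M$ on $F$.
\item[(b)] $E(t)\subset\{y_N<-R-2\}$ for $t\leq t_{k+1}$, and $E(t)\subset\{y_N>R+2\}$ for $t\geq t_k$.
\item[(c)] For every $t$, each $y\in E(t)\cap B_R$ satisfies $|y_N-y^0_N|\leq1$ for some $y^0\in D$.
\end{itemize}
Moreover the $E_j$ are bounded and disjoint, $|E_j|\leq2^j$, and the least speed in $E$ tends to
infinity with $j_0$.

To prove this, let $D\subset B_\varrho$ and $\delta=1/(4R+4\varrho)$. Define
\begin{gather*}
\Sigma=\{w\in\R^N:1\leq|w|<2^{1/(N+1)},\ \delta\leq w_N\leq2\delta\},\\
E^V=\{(x,v):v\in V\Sigma,\ x+t^0v\in D\text{ for some }t^0\in I_k\}.
\end{gather*}
The set $\Sigma$ has positive measure because $N\geq2$. For fixed $v$, the admissible $x$ lie
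within distance $\varrho$ of a segment of length at most $2V$. So $|E^V|\leq C_0V^{N+1}$ for
$V\geq1$. Put $V_j=(2^j/C_0)^{1/(N+1)}$ and $E_j=E^{V_j}$. These sets are disjoint, since their
speeds lie in $[V_j,V_{j+1})$.

If $(x,v)\in F$, $t\in I_k$ and $v_*\in V_j\Sigma$, then $(x+tv-tv_*,v_*)\in E_j$. Also
$|v-v_*|\leq3V_j$ for large $j$. Hence on $F$
\[
\Lambda_{I_k}\one_{E_j}\geq3^\gamma|I_k||\Sigma|V_j^\kappa=c_02^{j\alpha},
\]
with $c_0>0$ independent of $j$. Let $j_1$ be the first index with
$c_0\sum_{j=j_0}^{j_1}2^{j\alpha}\lambda_j\geq M$. The sum is then at most $M/c_0+1$, and (a)
follows. Next let $(x,v)\in E$, $y^0=x+t^0v\in D$ and $y=x+tv$. We have
$y_N=y^0_N+(t-t^0)v_N$ with $v_N\geq\delta V_{j_0}$, which gives (b) for large $j_0$. Finally
$|y_N-y_N^0|\leq2\delta|y-y^0|$, which gives (c).

\emph{Step 3: a sequence of beams.} By~\eqref{E:loss1},
\begin{equation}\label{E:exceptional}
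Z=\{\Lambda h>1\}\quad\text{satisfies}\quad|Z|\leq C\|h\|_{a,1}^c,\qquad
\|\one_Z\|_{a,1}\leq C\|h\|_{a,1}^{c/a}.
\end{equation}
Fix $\varepsilon\in(0,1)$ so that $|Z|\le\frac12$ and $\|\one_Z\|_{a,1}\le\frac12$ whenever
$\|h\|_{a,1}\leq\varepsilon$.

Let $F_0$ be a cube of measure one, and let $g_0=\lambda_0\one_{F_0}$. Suppose that
$g_0,\dots,g_{k-1}$ have been chosen, and write $F_i=\{g_i>0\}$. Choose $R_{k-1}\geq k$, larger than
the earlier radii, such that $F_i(t)\subset B_{R_{k-1}}$ for $i<k$ and $0\leq t\leq1$. Let
$g_k$ be a beam from Step 2 with $R=R_{k-1}$. Its target is $F_0$ for part (i), and $F_{k-1}$
for part (ii).

We first take $M=M_k$ so large that
\begin{equation}\label{E:Mk}
\mu_k:=\frac{M_k-1}e\geq1,\qquad e^{-\mu_k}\|g_{k-1}\|_{a,1}\leq\frac12,\qquad\|g_k\|_{a,1}\geq10 .
\end{equation}
The last condition follows, for large $M_k$, from (a) and~\eqref{E:loss1}, because the target has
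positive measure. We then take $j_0$ so large that the indices $j$ and the speeds in $g_k$ exceed
all earlier ones, and that
\begin{equation}\label{E:thin}
\|g_k\one_{\{\Lambda h>1\}}\|_{a,1}\leq\varepsilon\quad\text{whenever}\quad
\|h\|_{a,1}\leq2+\sum_{i\leq k}\|g_i\|_{a,1}.
\end{equation}
This is possible by~\eqref{E:exceptional}, since $M'$ is independent of $j_0$ while
$\|g_k\|_\infty\leq\lambda_{j_0}\to0$. The datum $f_0=\sum_{k\geq0}g_k$ has the form
considered in Step 1.

Let $u=f^\#$ for a mild solution on $[0,T]$, $T\leq1$, whose datum is at least $g_k$. Put
$A=\int_0^TL_tu\,dt$. We say that beam $k$ \emph{survives} if
$\|g_k\one_{\{A>1\}}\|_{a,1}\leq\varepsilon$. Since $\partial_tu\geq-uL_tu$,
\begin{equation}\label{E:lower}
u(t)\geq e^{-1}g_k\one_{\{A\leq1\}}\qquad(0\leq t\leq T).
\end{equation}
If beam $k$ survives and $I_k\subset[0,T]$, then (a) and~\eqref{E:lower} give, on its target,
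\begin{equation}\label{E:effect}
\int_{I_k}L_tu\,dt\geq e^{-1}\big(M_k-\Lambda(g_k\one_{\{A>1\}})\big)\geq\mu_k
\quad\text{outside a set }Z_k,
\end{equation}
where $|Z_k|\leq\frac12$ and $\|\one_{Z_k}\|_{a,1}\leq\frac12$.

\emph{Step 4: proof of} (i). Let $i>k\geq1$ and $0\leq t\leq1$. We check that
$F_i(t)\cap F_k(t)=\emptyset$. Recall that $F_k(t)\subset B_{R_{i-1}}$. If $t\geq t_i$, then
$F_i(t)$ misses this ball by (b). If $t\leq t_i$, then $t\leq t_{k+1}$, so
$F_k(t)\subset\{y_N<-R_0-2\}$ by (b). On the other hand,
$F_i(t)\cap B_{R_{i-1}}\subset\{y_N\geq-R_0-1\}$ by (c).

Suppose that there is a tame solution on $[0,T]$. We may assume $T\leq1$. By
Lemma~\ref{L:majorant}, $u\leq f_0+\Psi$. Hence
\[
A\leq\Lambda(g_0+\dots+g_k+\Psi)\quad\text{on }F_k .
\]
By~\eqref{E:Psi} and~\eqref{E:thin}, every beam survives. By~\eqref{E:effect}, for each large $k$
we have $\int_{I_k}L_tu\,dt\geq1$ on a subset of $F_0$ of measure at least $\frac12$. The points
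that belong to infinitely many of these subsets form a set of measure at least $\frac12$. At such
points $\int_0^\tau L_tu\,dt=\infty$ for every $\tau>0$. But $u(t)\to\lambda_0>0$ as $t\to0$ almost
everywhere on $F_0$. So $uL_tu$ is not integrable near $t=0$, contrary to
Definition~\ref{D:tame}.

\emph{Step 5: the alternation in} (ii). For $k\geq1$, property (b) gives
\begin{equation}\label{E:geo1}
F_k(t)\subset\{y_N<-R_{k-1}-2\}\qquad(t\leq t_{k+1}).
\end{equation}
This holds in particular for $t\in I_{k+1}$. Applying (c) to beam $k+1$, whose target is $F_k$, we
deduce that
\begin{equation}\label{E:geo2}
F_{k+1}(t)\cap B_{R_{k-1}}=\emptyset\qquad\text{for all }t .
\end{equation}

Let $f^n$ be the solution with datum $f_0^n=g_0+\dots+g_n$ constructed in the proof of
Theorem~\ref{T:1}. Put $u^n=(f^n)^\#$, and take $T=1$ in the definition of survival. We have
$u^n\leq\Phi$, and~\eqref{E:Gamma} gives
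\begin{equation}\label{E:upper}
u^n(t)\leq\sum_{i\leq n}g_i\,e^{-\int_0^tL_\tau u^n\,d\tau}+\Psi .
\end{equation}
For $t\geq t_{k+1}$, the $k$-th term of the sum is at most
\[
h_k:=g_k\exp\Big(-\int_{I_{k+1}}L_\tau u^n\,d\tau\Big).
\]
We say that beam $k$ is \emph{destroyed} if $\|h_k\|_{a,1}\leq1$.

If $k<n$ and beam $k+1$ survives, then beam $k$ is destroyed. Indeed,
$h_k\leq e^{-\mu_{k+1}}g_k+\one_{Z_{k+1}}$ by~\eqref{E:effect}, and we use~\eqref{E:Mk}.

If $1\le k<n$ and beam $k+1$ is destroyed, then beam $k$ survives. To see this,
insert~\eqref{E:upper} into $L_tu^n$, at a point of $F_k$ and a time $t\le1$. The terms with
$i\geq k+2$ contribute nothing, by~\eqref{E:geo2}. The term $i=k+1$ contributes only when
$t\geq t_{k+2}$, by~\eqref{E:geo1}, and it is then at most $h_{k+1}$. Therefore
\[
A\leq\Lambda(g_0+\dots+g_k+h_{k+1}+\Psi)\quad\text{on }F_k,
\]
and~\eqref{E:thin} applies. The same argument, without $h_{k+1}$, shows that beam $n$ survives.

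By downward induction, beam $k$ with $1\le k\le n$ survives if $n-k$ is even and is destroyed if
$n-k$ is odd. Using~\eqref{E:lower}, \eqref{E:upper} and~\eqref{E:Psi}, we obtain for
$t_{k+1}\leq t\leq1$
\begin{equation}\label{E:parity}
\begin{aligned}
\|(e^{-1}g_k-u^n(t))_+\|_{a,1}&\leq1&&\text{if $n-k$ is even},\\
\|u^n(t)\one_{F_k}\|_{a,1}&\leq2&&\text{if $n-k$ is odd}.
\end{aligned}
\end{equation}

\emph{Step 6: passage to the limit.} We have
\[
|\partial_tu^n|\leq H:=G_t(\Phi,\Phi)+\Phi L_t\Psi+\Phi L_tf_0 .
\]
The function $H$ is integrable on compact subsets of $\I\times\R^{2N}$. For the first two terms
this follows from $\Psi\in L^{a,1}$, $\Phi\in L^P$ and $\Lambda\Psi\in L^{c,\infty}$. For the
third, \eqref{E:geo2} and $R_k\to\infty$ show that only finitely many beams contribute to
$L_tf_0$ on a compact set, so $L_tf_0$ is bounded there.

By the Arzel\`a--Ascoli theorem, every subsequence of $u^n$ has a further subsequence such that
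$u^n(t)\rightharpoonup u(t)$ in $L^P$ for all $t\in\I$. The limit is continuous in time with values in
$L^1_{loc}$, and $0\leq u\leq\Phi$. Put $f(t)=U(t)u(t)$ and $\widehat\Phi(t)=U(t)\Phi$.

By Proposition~\ref{P:average}, $\int f^n\psi\,dv\to\int f\psi\,dv$ in $L^1_{loc}$ for each
$\psi\in C_c^\infty$. The convergence also holds in $L^2_{loc}$, because $f^n\leq\widehat\Phi$ and
$P\geq2$. Hence $f^n(v)f^n(v_*)\to f(v)f(v_*)$ as distributions in $(t,y,v,v_*)$. These products are
dominated by the locally integrable function $\widehat\Phi(v)\widehat\Phi(v_*)$. So the convergence
holds against every measurable $K$ for which $K\widehat\Phi(v)\widehat\Phi(v_*)$ is integrable.

For $\chi\in C_c(\R^{2N})$, the equation reads
\[
\int\chi u^n(t)=\int\chi f_0^n+\int_0^t\!\iiint f^n(s,y,v)f^n(s,y,v_*)\,K\,dv_*\,dv\,dy\,ds,
\]
where
\[
K=|v-v_*|^\gamma\int\big[\chi(y-sv',v')-\chi(y-sv,v)\big]b(\cos\theta)\,d\omega .
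\]
The integral of $|K|\widehat\Phi(v)\widehat\Phi(v_*)$ is at most $\int_0^t\!\int|\chi|H<\infty$, so we
may pass to the limit. After a modification on null sets, $f$ is a mild solution with datum
$f_0$ and $\bar f\leq\Phi\in L^P$. It is therefore tame. It is continuous in $L^P$ by dominated
convergence, and it satisfies the Strichartz bounds by Proposition~\ref{P:Str}. The function
$u(t)-\int_0^tG_s(u,u)\,ds$ is non-increasing in $t$ and at least $-\Psi$. So, when $\kappa=2$, $u(t)$
converges almost everywhere and in $L^N$ as $t\to\infty$.

Take one such limit along even $n$ and another along odd $n$. Each inequality in~\eqref{E:parity}
defines a closed convex subset of $L^P$, so it passes to weak limits. Suppose that the two solutions
agree at some $t\in(0,1]$, and choose $k\geq1$ with $t_{k+1}\leq t$. Their common value satisfies both
inequalities. Hence $\|g_k\|_{a,1}\leq3e<10$, which contradicts~\eqref{E:Mk}.
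\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
If $p_0<a$, then $L^{p_0}\cap L^N\subset L^{a,1}$ and Theorem~\ref{T:1} applies. For $p_0\geq a$,
apply Theorem~\ref{T:2} with
\[
\varphi(\tau)=\frac{\delta}{(1+\tau)^{1/a}\log(e+\tau)} .
\]
This function satisfies~\eqref{H:phi}. Since $a>1$, its $L^{p_0}$ norm is $O(\delta)$. Finally, the data
$f_0^n$ of Step 5 are bounded, compactly supported and Cauchy in $L^N$. The sequence $f^n(1)$ has
two different weak cluster points, so it is not Cauchy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
A function $f$ solves~\eqref{E:Cauchy} on $[0,T]$ if and only if
\[
T^{1-\kappa/2}f(Tt,T^{1/2}x,T^{-1/2}v)
\]
solves it on $[0,1]$. The change of variables in $(x,v)$ preserves measure, so all Lorentz norms
are multiplied by $T^{1-\kappa/2}=T^{(2-N-\gamma)/2}$. The well-posedness assertions thus reduce to
$T=1$ and $\|f_0\|_{P,\infty}\leq\eta$, which is the case $\kappa<2$ of the proof of
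Theorem~\ref{T:1}. The two counterexamples are the case $\kappa<2$ of the proof of
Theorem~\ref{T:2}.
\end{proof}

\end{document}
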